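\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmLW}{Theorem L-W}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WA}{\mathbb{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The localization threshold for 2D quadratic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain, Masmoudi and Shatah proved global existence and scattering for a class of quadratic Schr\"odinger equations in the plane, for data which are small in $L^2$ with the weight $\jb x^2$. We prove that the weight $\jb x^s$ suffices for every $s>1/4$. The exponent $1/4$ is optimal: for $s<1/4$, arbitrarily small Schwartz data can blow up in finite time.
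\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the spatial decay that small data must have in order to generate a global solution of a quadratic Schr\"odinger equation in dimension 2. We consider the equations of Germain, Masmoudi and Shatah \cite{GMS}, whose nonlinearity combines $u^2$ and $\bar u^2$ and carries a derivative at low frequencies. We determine the critical power of the weight for this class.

\subsection{Known results}

\subsubsection*{Global solutions for localized data}
Free waves in the plane decay at best like $1/t$, so that a quadratic term cannot be handled by its size alone. Global solutions were constructed by Cohn \cite{Cohn} for nonlinearities of the type $\nabla\bar u\nabla\bar u$, and by Delort \cite{Delort} for $u\nabla u$ and $\bar u\nabla\bar u$; see also \cite{BHN,HN}. The closest result to ours is that of \cite{GMS}. There the method of space-time resonances gives global existence, $1/t$ decay and scattering if $\|\jb x^2\phi\|_2$ is small, $\phi$ being the initial profile. Without the derivative, Liu \cite{Liu} recently proved almost global existence by propagating a norm of the strength of one weight. As far as we know, the earlier global results in the plane which allow a term like $u\nabla u$ all assume enough localization for free waves to decay like $1/t$.

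\subsubsection*{Data with little decay or regularity}
For quadratic derivative systems without time resonances, modeled on $\nabla(\bar u^2)$, Hirayama \cite{Hirayama} proved scattering for small data in $L^2(\RR^2)$. The term $u^2$, on the other hand, is resonant when its two frequencies are orthogonal. Such interactions are central in the local theory of Bejenaru \cite{Bej} and Bejenaru and De Silva \cite{BDS}. They are governed by the nonlinear Loomis--Whitney inequality of Bennett, Carbery and Wright \cite{BCW}, which was brought to dispersive equations in \cite{BHHT,BHT}.

\subsubsection*{Blow up for small data}
Small data blow up is known for the nonlinearity $|u|^2$ (Ikeda and Wakasugi \cite{IW}) and for certain systems (Ozawa and Sunagawa \cite{OS}). On the circle, Jaquette \cite{Jaquette} obtained blow up for $u^2$ from large data with one-sided spectrum.

\subsection{Where the exponent $1/4$ comes from}
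The following discussion is heuristic. During a time $T$, a wave packet of unit frequency stays in a tube of length $T$ and width $T^{1/2}$. Fill this tube with a low frequency wave of amplitude $\ell/T$. This wave hardly changes before time $T$, and it acts on the packet as a complex potential, which can amplify it by a factor $e^{c\ell}$. This is the mechanism behind Mizohata's condition \cite{Mizohata}. With the weight $\jb x^s$, the $L^2$ norm of the low frequency wave is
$$
\frac{\ell}{T}\cdot T^{3/4}\cdot T^s=\ell\, T^{s-1/4}.
$$
Thus small data allow a large amplification when $s<1/4$.

\subsection{Main results}
Consider, for $t_0\in[0,2]$ and $x\in\RR^2$,
\begin{equation}\tag{NLS}
i\partial_tu+\Delta u=Q_+(u,u)+Q_-(\bar u,\bar u),\qquad u(t_0)=e^{it_0\Delta}\phi .
\end{equation}
Here $Q_\pm=B_{q_\pm}$, where
$$
B_a(f,g)(x)=\iint e^{ix\cdot(\xi_1+\xi_2)}a(\xi_1,\xi_2)\hat f(\xi_1)\hat g(\xi_2)\,d\xi_1d\xi_2 ,
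$$
and the symbols satisfy
\begin{equation}\label{symb}
|\partial^\alpha q_\pm(\zeta)|\le C_\alpha\min(1,|\zeta|)\,|\zeta|^{-|\alpha|},\qquad \zeta\in\RR^4\setminus\{0\}.
\end{equation}
After complex conjugation, the equation of \cite{GMS} is of this form, with $t_0=2$ and with symbols which are linear near $0$ and constant near infinity.

By the Coifman--Meyer theorem \cite{CM}, $Q_\pm$ maps $L^4\times L^4$ to $L^2$. The Strichartz estimates therefore give a unique maximal solution in $C_tL^2\cap L^4_{t,\mathrm{loc}}L^4$, whose $L^2$ norm tends to infinity if its lifespan is finite. Its profile is $f(t)=e^{-it\Delta}u(t)$.

\begin{theorem}\label{th1}
Assume \eqref{symb} and let $s>1/4$. There exist $\epsilon_0,c>0$ such that if
$$
\epsilon=\|\jb x^s\phi\|_2\le\epsilon_0,
$$
then the solution of {\rm(NLS)} exists for all $t\ge t_0$ and satisfies
$$
\|u\|_{L^4([t_0,\infty)\times\RR^2)}+\sup_{t\geq t_0}\|\jb x^cf(t)\|_2\lesssim\epsilon .
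$$
Moreover it scatters: for some $f_\infty\in L^2$, one has $\|f(t)-f_\infty\|_2\lesssim\epsilon^2\jb t^{-c}$.
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{symb}, that $q_-=0$, and that $q_+$ is a nonzero constant outside a compact set. Let $\omega(x)=\jb x^{1/4}\log^{-4}(2+|x|)$. For all $\epsilon>0$ and $n\in\mathbb N$, there exists $\phi$ with $\hat\phi\in C_c^\infty$ and
$$
\sum_{|\alpha|\le n}\|\omega\,\partial^\alpha\phi\|_2\le\epsilon
$$
such that the solution of {\rm(NLS)} blows up in finite time. In particular, Theorem \ref{th1} is false for every $s<1/4$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{th2} applies to every equation of \cite{GMS} which has a $u^2$ term and no $\bar u^2$ term. For these, smallness in an unweighted Sobolev space never guarantees global existence.
\item For $s\le1$ the $1/t$ decay in $L^\infty$ fails already for the linear equation, which is why it is absent from Theorem \ref{th1}.
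\item We do not settle the case $s=1/4$ itself, and we do not prove blow up when $q_-\ne0$.
\end{enumerate}
\end{remark}

\subsection{Plan of the proof}
The weight $\jb x^s$ is used only on the linear evolution of the data. For the nonlinear correction we propagate a tiny weight, together with almost half a derivative of vanishing at zero frequency.

\smallskip
\noindent$\bullet$ Section \ref{sres} splits the nonlinearity into dyadic blocks, and Section \ref{sout} reduces Theorem \ref{th1} to one estimate on dyadic time intervals.

\noindent$\bullet$ Sections \ref{slin} and \ref{stri} contain the linear and multilinear tools.

\noindent$\bullet$ Sections \ref{sdata}, \ref{sext} and \ref{scen} prove that estimate.

\noindent$\bullet$ Section \ref{sblow}, which can be read independently, proves Theorem \ref{th2}.

\noindent$\bullet$ The appendix contains the convolution estimate used for resonant interactions.

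\subsection{Notations}
The Fourier transform is normalized by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$. Coordinates are written $x=(x^1,x^2)$, and $\delta_0$ is the Dirac mass. We set $u^+=u$ and $u^-=\bar u$. The numbers $\lambda,\lambda_j,\mu$ range over $2^{\mathbb Z}$, and
$$
\ul\lambda=\min(1,\lambda),\qquad\ol\lambda=\max(1,\lambda).
$$
Let $P_\lambda=\varphi(D/\lambda)$ be Littlewood--Paley projections, with $\varphi$ radial and supported in $\frac12\le|\xi|\le2$. Let $\tilde\varphi$ be a radial cutoff equal to $1$ on this annulus and supported in $\frac14\le|\xi|\le4$.

In the proof of Theorem \ref{th1} we may assume $s\le1/3$. We put
$$
\sigma=s-\tfrac14,\qquad s_0=\tfrac14+\tfrac\sigma2 ,
$$
take $\delta>0$ small enough in terms of $\sigma$, and define
$$
\gamma=\frac\delta{20},\qquad\nu=\frac12-\gamma,\qquad\theta=\frac\delta{1000},\qquad\kappa=\delta^{1/2},\qquad b=\frac12+\delta^2 .
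$$
Implicit constants may depend on $s$, $\delta$ and $q_\pm$.

\section{Resonances and decomposition of the nonlinearity}\label{sres}

\subsection{The phases}
If $u_1,u_2$ have profiles $f_1,f_2$, the Fourier transform of the profile of $B_a(u_1^\pm,u_2^\pm)$ is
\begin{equation}\label{prof}
\int_{\xi_1+\xi_2=\xi}e^{it\Omega_\pm}a(\xi_1,\xi_2)\widehat{f_1^\pm}(\xi_1)\widehat{f_2^\pm}(\xi_2),
\end{equation}
where
$$
\Omega_+=2\xi_1\cdot\xi_2,\qquad\Omega_-=|\xi_1+\xi_2|^2+|\xi_1|^2+|\xi_2|^2 .
$$
Away from the origin, time resonances occur only for the sign $+$ and $\xi_1\perp\xi_2$. Space resonances occur for $\xi_1=\xi_2$, since
\begin{equation}\label{grad}
(\nabla_{\xi_2}-\nabla_{\xi_1})\Omega_\pm=\pm2(\xi_1-\xi_2).
\end{equation}

\subsection{Partition of time and of the frequency space}
Write $1=\sum_T\chi_T$ on $[0,\infty)$, where $T=1,2,4,\dots$ The smooth function $\chi_1$ is supported in $[-1,8]$, and for $T\ge2$, $\chi_T=\chi_*(t/T)$ with $\chi_*$ smooth and supported in $[2,8]$. Fix $\tilde\chi\in C^\infty_c$ equal to $1$ on $[-1,8]$.

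A \emph{block} consists of a sign and of three frequencies $\lambda_1,\lambda_2,\lambda_3$ for which the symbol
\begin{equation}\label{block}
a=q_\pm(\xi_1,\xi_2)\,\tilde\varphi\Big(\frac{\xi_1}{\lambda_1}\Big)\tilde\varphi\Big(\frac{\xi_2}{\lambda_2}\Big)\varphi\Big(\frac{\xi_1+\xi_2}{\lambda_3}\Big)
\end{equation}
is not zero. We may assume that $q_\pm$ is symmetric, and we only consider $\lambda_2\le\lambda_1$. Set $\lambda=\lambda_1$ and $\rho=\min(\lambda,\lambda^{-1})$. There are two types of blocks.
\begin{itemize}
\item Type LH: $\lambda_3>2^{-10}\lambda$. Then $\lambda_3\sim\lambda$, and we set $\mu=\lambda_2$.
\item Type HH: $\lambda_3\le2^{-10}\lambda$. Then $\lambda_2\sim\lambda$ and $|\Omega_\pm|\sim\lambda^2$, and we set $\mu=\lambda_3$.
\end{itemize}

Let $\|a\|_W=\|\hat a\|_{L^1(\RR^4)}$. Each cutoff in \eqref{block} is a bounded multiplier of $W$. By \eqref{symb} and scaling, $\|a\|_W\lesssim\ul\lambda$ and
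\begin{equation}\label{da}
\|\nabla a\|_W\lesssim\ul\lambda/\mu .
\end{equation}
Given $T$ and a block, we call \emph{admissible} any operator
$$
K(u_1,u_2)=\chi(t/T)B_a(u_1^\pm,u_2^\pm)
$$
such that $a$ vanishes outside the support of \eqref{block}, $\|a\|_W\lesssim\ul\lambda$, and $\chi$ is bounded in $C^\infty$ and supported in $[2,8]$ (in $[-1,8]$ if $T=1$).

\section{The a priori estimate and the proof of Theorem \ref{th1}}\label{sout}

We use Bourgain's spaces at the time scale $T$. Writing $u(t)=\int e^{it\tau}e^{it\Delta}\tilde u(\tau)\,d\tau$, define
$$
\|u\|_{X^\beta_r}^2=\frac1T\int\jb{T\tau}^{2\beta}\|\jb{x/T}^r\tilde u(\tau)\|_2^2\,d\tau ,
$$
and set $X_r=X_r^b$, $X=X_0$ and $\|F\|_{N_r}=T\|F\|_{X_r^{b-1}}$. Let
\begin{gather*}
\|g\|_Z=\sum_\lambda\ul\lambda^{-\nu}\|\jb x^\delta P_\lambda g\|_2,\qquad
\|w\|_{\mathcal X_T}=T^{\delta-\theta}\sum_\lambda\ul\lambda^{-\nu}\|P_\lambda w\|_{X_\delta},\\
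\|F\|_{\mathcal Y_T}=T^{\delta-\theta}\sum_\lambda\ul\lambda^{-\nu}\|P_\lambda F\|_{N_\delta}+T^\theta\|\II F\|_Z,\qquad
\II F=\int_{t_0}^\infty e^{-it\Delta}F(t)\,dt .
\end{gather*}
The elements of $\mathcal Y_T$ are required to be supported in $\operatorname{Supp}\chi_T$.

\begin{proposition}\label{main}
For $k=1,2$, let $u^{(k)}=e^{it\Delta}(\phi^{(k)}+g^{(k)})+w^{(k)}$, where
$$
\|\jb x^s\phi^{(k)}\|_2+\|g^{(k)}\|_Z+\|w^{(k)}\|_{\mathcal X_T}\le1 .
$$
Then $\|\chi_TQ_\pm\big((u^{(1)})^\pm,(u^{(2)})^\pm\big)\|_{\mathcal Y_T}\lesssim1$, uniformly in $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
To a sequence $F=(F_T)$ with $\|F\|=\sup_T\|F_T\|_{\mathcal Y_T}<\infty$ we associate
$$
u=e^{it\Delta}\phi+\sum_TD_T,\qquad D_T=-i\int_{t_0}^te^{i(t-t')\Delta}F_T(t')\,dt' .
$$
On $\operatorname{Supp}\chi_T$ we have $u=e^{it\Delta}(\phi+g_T)+w_T$, with
$$
g_T=-i\sum_{T'\le T/4}\II F_{T'},\qquad w_T=\tilde\chi(t/T)\sum_{T/2\le T'\le2T}D_{T'} .
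$$
Norms at comparable time scales are equivalent. Hence Lemma \ref{lin} below gives $\|g_T\|_Z+\|w_T\|_{\mathcal X_T}\lesssim\|F\|$. By Proposition \ref{main} and bilinearity, the map
$$
F\mapsto\big(\chi_T[Q_+(u,u)+Q_-(\bar u,\bar u)]\big)_T
$$
is a contraction of a ball of radius $C\epsilon^2$ if $\epsilon$ is small. Its fixed point gives a global solution of (NLS).

For $t\ge8T$, $D_T$ is a free wave. By Lemma \ref{lin},
$$
\|D_T\|_{L^4([t_0,\infty)\times\RR^2)}+\sup_{t\ge t_0}\|\jb{x/T}^\delta e^{-it\Delta}D_T\|_2\lesssim\epsilon^2T^{-\delta+\theta}.
$$
Summing over $T$ gives all the assertions, with $c=\delta/2$ and $f_\infty=\phi-i\sum_T\II F_T$.
\end{proof}

\section{Linear estimates}\label{slin}

We denote by $u^{>L}$ and $u^{\le L}$ the parts of $u$ with modulation $|\tau|>L$ and $|\tau|\le L$.

\begin{lemma}\label{lin}
Let $\chi\in C_c^\infty(\RR)$ and $0\le r\le1$. The following hold uniformly in $T$.

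(i) $\|\chi(t/T)e^{it\Delta}\psi\|_{X_r}\lesssim\|\jb{x/T}^r\psi\|_2$, $\|\chi(t/T)u\|_{X_r}\lesssim\|u\|_{X_r}$, and
$$
\Big\|\chi(t/T)\int_{t_0}^te^{i(t-t')\Delta}F(t')\,dt'\Big\|_{X_r}\lesssim\|F\|_{N_r}.
$$

(ii) $\int\|\jb{x/T}^r\tilde u(\tau)\|_2\,d\tau\lesssim\|u\|_{X_r}$, and $\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_{t,x}}\lesssim\|u\|_X$.

(iii) $\|u\|_{L^2_{t,x}}\lesssim T^{1/2}\|u\|_X$ and $\|u^{>L}\|_{L^2_{t,x}}\lesssim L^{-1/2}\|u\|_X$.

(iv) Let $\mu\le\lambda$ and $\xi_0\in\RR^2$. If $u$ has frequencies $|\xi-\xi_0|\lesssim\mu$ and $v$ has frequencies $|\xi-\xi_0|\sim\lambda$, then $\|uv\|_{L^2_{t,x}}\lesssim(\mu/\lambda)^{1/2}\|u\|_X\|v\|_X$.
\end{lemma}

\begin{proof}
After rescaling time, (i) consists of the usual estimates in $H^b(\RR)$ for Hilbert space valued functions \cite[Lemma 2.1]{GTV}. The first inequality in (ii) is Cauchy--Schwarz, and (iii) is Plancherel. That first inequality transfers estimates from free waves to $X$. The rest thus follows from the Strichartz estimate, and from Bourgain's bilinear estimate \cite{Bourgain} with Galilean invariance.
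\end{proof}

When a free wave is an argument of $K$, we tacitly multiply it by $\tilde\chi(t/T)$ in order to take its $X_r$ norm. By (i) and (ii), if $F$ is supported in $\operatorname{Supp}\chi_T$, then
\begin{equation}\label{IF}
\|\jb{x/T}^r\II F\|_2\lesssim\|F\|_{N_r}.
\end{equation}
We write $\phi=\sum_R\phi^R$, where $\phi^1$ is the restriction of $\phi$ to $|x|\le1$ and $\phi^R$, for $R=2,4,\dots$, is its restriction to $R/2<|x|\le R$.

\begin{lemma}\label{wt}
(i) $\ul\lambda^{-s_0}\|\jb x^\delta P_\lambda\phi\|_2\lesssim\|\jb x^s\phi\|_2$.

(ii) $\|e^{it\Delta}\psi\|_{L^4([2T,8T]\times\RR^2)}\lesssim T^{-\delta/2}\|\jb x^\delta\psi\|_2$.
\end{lemma}

\begin{proof}
By Young's inequality,
$$
\|\jb x^\delta P_\lambda\phi^R\|_2\lesssim(R+\lambda^{-1})^\delta\min(1,\lambda R)\|\phi^R\|_2\lesssim\ul\lambda^{s_0}R^{s_0+\delta}\|\phi^R\|_2 .
$$
This gives (i), because $s_0+\delta<s$. For (ii), use the Strichartz estimate on the part of $\psi$ in $|x|>T^{1/2}$. On the other part use $\|e^{it\Delta}\|_{L^{4/3}\to L^4}\lesssim t^{-1/2}$; its $L^{4/3}$ norm is $\lesssim T^{1/4-\delta/2}\|\jb x^\delta\psi\|_2$.
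\end{proof}

\section{Multilinear estimates}\label{stri}

\subsection{Bounds for one block}
The next lemma is proved in the appendix.

\begin{lemma}\label{LW}
Let $\mu\le\lambda$ and $|\tau|\le c\lambda\mu$, with $c$ small. If $F,G,H\ge0$ are supported in annuli of radii $\sim\lambda,\mu,\lambda$ respectively, then
$$
\iint F(\xi)G(\eta)H(\xi+\eta)\,\delta_0(\xi\cdot\eta-\tau)\,d\xi\,d\eta\lesssim(\lambda\mu)^{-1/2}\|F\|_2\|G\|_2\|H\|_2 .
$$
\end{lemma}

From now on $\{i,j\}=\{1,2\}$ when these letters are indices.

\begin{proposition}\label{tri}
Let $K$ be admissible and $\Lambda=\ul\lambda^{-1}\iint K(u_1,u_2)\bar u_3\,dx\,dt$. Suppose, except where stated otherwise, that $\|u_k\|_X\le1$ for $k=1,2,3$.
\begin{itemize}
\item[(a)] $|\Lambda|\lesssim T\mu$, even if $u_3$ only satisfies $\|u_3\|_{X^0_0}\le1$.
\item[(b)] For type LH, $|\Lambda|\lesssim(\lambda\mu)^{-1/2}\min(1,T\mu^2)^{1/2}$.
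\item[(c)] For type HH, $|\Lambda|\lesssim\lambda^{-3/2}\mu^{1/2}\min(1,T\lambda\mu)^{1/2}$.
\item[(d)] For type LH, if $u_2=e^{it\Delta}\psi$, where $\|\psi\|_2\le1$ and $\psi$ is supported in $|x|\le R$, then $|\Lambda|\lesssim\lambda^{-1}(\mu R)^{1/2}$.
\item[(e)] If $T\ge2$ and the assumption on $u_i$ is replaced by $u_i=e^{it\Delta}\psi$, $\|\psi\|_1\le1$, then $|\Lambda|\lesssim\jb{T\lambda_j^2}^{-1/6}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may apply to each $u_k$ a smooth projection on $|\xi|\sim\lambda_k$. Since
\begin{equation}\label{transl}
B_a(f,g)=\iint\hat a(y_1,y_2)f(\cdot+y_1)g(\cdot+y_2)\,dy_1dy_2,
\end{equation}
it then suffices to bound $\Lambda=\iint\chi(t/T)u_1^\pm u_2^\pm\bar u_3$, uniformly under translations of the factors. Except in (e), we absorb $\chi$ into $u_3$. In (d) only an upper bound for $|\hat\psi|$ will be used, so the projection and the translation do no harm.

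(a) Apply Bernstein's inequality to the factor of frequency $\mu$, and then Lemma \ref{lin}.

(b) By Lemma \ref{lin}, $|\Lambda|\le\|u_1u_2\|_{L^2_{t,x}}\|u_3\|_{L^2_{t,x}}\lesssim(T\mu/\lambda)^{1/2}$. It remains to prove the bound $(\lambda\mu)^{-1/2}$. Split each factor at the modulation $L=c\lambda\mu$, with $c$ small. Terms with a high modulation factor are $O(L^{-1/2})$ by an $L^2\times L^4\times L^4$ estimate. The remaining term vanishes for the sign $-$. For the sign $+$, the integration in time produces $\delta_0(2\xi_1\cdot\xi_2+\tau_1+\tau_2-\tau_3)$. We apply Lemma \ref{LW} for fixed $\tau_1,\tau_2,\tau_3$ and integrate using Lemma \ref{lin}(ii).

(c) Since $|\Omega_\pm|\sim\lambda^2$, one factor has modulation $\gtrsim\lambda^2$, and is therefore $O(\lambda^{-1})$ in $L^2_{t,x}$. If it is $u_1$, we bound $\|u_2u_3\|_{L^2_{t,x}}$ by $(\mu/\lambda)^{1/2}$ using Lemma \ref{lin}(iv), and by $T^{1/2}\mu$ using Bernstein's inequality. The case of $u_2$ is the same. If it is $u_3$, we use the same two bounds for the part of $u_1u_2$ with frequencies $\lesssim\mu$. To obtain the first one, cut the spectra into squares of side $\mu$. Each square for $u_1$ interacts with $O(1)$ squares for $u_2$, at distance $\sim\lambda$, and we sum by Cauchy--Schwarz.

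(d) If $\mu\sim\lambda$ or if the sign is $-$, the proof of (b) works with $L=c\lambda^2$. It gives the result, because $\|\hat\psi\|_{L^2(|\xi|\lesssim\mu)}\lesssim\min(1,\mu R)$. Otherwise it suffices to bound
$$
\iint_{|\xi|\sim\lambda,\ |\eta|\lesssim\mu}F(\xi)|\hat\psi(\eta)|H(\xi+\eta)\,\delta_0(\xi\cdot\eta-\tau)\,d\xi\,d\eta
$$
on $L^2\times L^2$, uniformly in $\tau\in\RR$. We use Schur's test. Fix either $\xi$ or $\xi+\eta$. As $\mu\ll\lambda$, the derivative of $\xi\cdot\eta$ in one of the coordinates of $\eta$, say $\eta^1$, has size $\sim\lambda$ on the whole disc $|\eta|\lesssim\mu$. Hence
$$
\int_{|\eta|\lesssim\mu}|\hat\psi(\eta)|\,\delta_0(\xi\cdot\eta-\tau)\,d\eta\lesssim\frac1\lambda\int_{|\eta^2|\lesssim\mu}\sup_{\eta^1}|\hat\psi|\,d\eta^2\lesssim\frac{\mu^{1/2}}\lambda\|\psi\|_{L^1_{x^1}L^2_{x^2}}\lesssim\frac{(\mu R)^{1/2}}\lambda .
$$

(e) The dispersive estimate gives $|\Lambda|\lesssim T^{-1}\|u_j\|_{L^2_{t,x}}\|u_3\|_{L^2_{t,x}}$. We may thus assume that $d=T\lambda_j^2$ is large. The same inequality bounds by $Cd^{-1/6}$ the terms in which $u_j$ or $u_3$ has modulation larger than $d^{1/3}/T$. By Lemma \ref{lin}(ii), we are reduced to $u_j=e^{it\Delta}g$ and $u_3=e^{it\Delta}h$, with $\|g\|_2=\|h\|_2=1$, and with $\chi$ replaced by $k(t)=\chi(t)e^{i\tau t}$, where $|\tau|\le2d^{1/3}$.

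For the sign $-$, integrate in time and use $\|\hat\psi\|_\infty\lesssim1$. This gives a bilinear form in $\hat g,\hat h$ whose kernel is $O\big(T\jb{T(|\xi_j|^2+|\xi_3|^2)}^{-2}\big)$, with $|\xi_j|\sim\lambda_j$. Its Hilbert--Schmidt norm is $O(d^{-1})$.

For the sign $+$, superposition and translation reduce matters to $\psi=\delta_0$. As $\Omega_+=2\xi_j\cdot\xi_3-2|\xi_j|^2$, the integral in $\xi_3$ is explicit:
\begin{align*}
\Lambda&=C\iint k(t/T)e^{-2it|\xi|^2}\hat g(\xi)\,\ol{h(-2t\xi)}\,d\xi\,dt\\
&=\frac C2\int_{S^1}\iint k\Big(\frac y{2pT}\Big)e^{-iyp}\,\hat g(p\mathbf e)\,\ol{h(-y\mathbf e)}\,dp\,dy\,d\mathbf e .
\end{align*}
Here $\xi=p\mathbf e$ and $y=2tp$, so the integration can be restricted to $p\sim\lambda_j$ and $y\sim T\lambda_j$. By Fourier inversion in $\log t$, $k$ is a superposition of the functions $t^{i\beta}$, $\beta\in\RR$, with total mass $\lesssim\|k\|_{H^1}\lesssim d^{1/3}$. This separates the variables $y$ and $p$. Plancherel's theorem on $\RR$ then gives
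$$
|\Lambda|\lesssim d^{1/3}\int_{S^1}\|\hat g(p\mathbf e)\|_{L^2(p\sim\lambda_j)}\|h(-y\mathbf e)\|_{L^2(y\sim T\lambda_j)}\,d\mathbf e\lesssim d^{1/3}\lambda_j^{-1/2}(T\lambda_j)^{-1/2}=d^{-1/6}.\qedhere
$$
\end{proof}

\subsection{From trilinear bounds to weighted bounds}
Attach to a block the numbers
$$
n_1=\ul\lambda^{-s_0},\qquad n_2=\begin{cases}\ul{\lambda_2}^{-\nu}&\text{(LH)}\\ \ul{\lambda_2}^{-s_0}&\text{(HH)},\end{cases}\qquad n_3=\ul{\lambda_3}^{-\nu},\qquad M=\frac{\ul\lambda\,n_3}{n_1n_2}.
$$
Thus
\begin{equation}\label{M}
M\sim\ul\lambda^{\frac12+s_0+\gamma}\,\ul\mu^{\nu}\quad\text{(LH)},\qquad M\sim\ul\lambda^{\frac32+\sigma}\,\ul\mu^{-\nu}\quad\text{(HH)} .
\end{equation}
We say that a fixed function $u_i$ has \emph{strength} $A$ if, for all admissible $K$ and all $u_j,u_3$,
$$
n_3\Big|\iint K(u_1,u_2)\bar u_3\Big|\lesssim A\,n_j\|u_j\|_X\|u_3\|_X .
$$
If $n_iu_i$ satisfies the hypothesis of one of the bounds in Proposition \ref{tri}, then $u_i$ has strength $M$ times that bound.

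\begin{lemma}\label{up}
Let $u_i$ have strength $A$. Assume that $n_i\|u_i\|_X\lesssim1$, or else that the type is LH, $i=2$ and $\|u_2\|_X\lesssim1$. Let $\vartheta=2-1/b\le4\delta^2$. Then
$$
n_3\|K(u_1,u_2)\|_{N_r}\lesssim A^{1-\vartheta}(T\ol\lambda)^\vartheta\Big(\ol\lambda+\frac1{T\mu}\Big)^r\,n_j\|u_j\|_{X_r}.
$$
This holds for $r=0$ and all admissible $K$, and for $0\le r\le1$ if in addition \eqref{da} holds.
\end{lemma}

\begin{proof}
Let $n_j\|u_j\|_X=1$. By duality, $n_3T\|K\|_{X_0^{-b}}\lesssim A$. By Proposition \ref{tri}(a) and \eqref{M}, $n_3T\|K\|_{X^0_0}\lesssim T\ol\lambda$. Since $b-1=-(1-\vartheta)b$, H\"older's inequality in $\tau$ gives the case $r=0$.

For $r=1$, apply $T^{-1}\nabla_\xi$ to \eqref{prof}, with $\xi_i$ as the variable of integration. If the derivative falls on the profile of $u_j$, it multiplies it by $x/T$. If it falls on $a$, we get $(T\mu)^{-1}$ times an admissible operator. If it falls on the phase, we get $\lambda$ times an admissible operator, because $\nabla\Omega_\pm$ is linear. So the case $r=1$ follows from the case $r=0$. The general case follows by interpolation between weighted $L^2$ spaces in $(\tau,x)$.
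\end{proof}

\section{Estimates on the low frequencies of the data}\label{sdata}

We begin the proof of Proposition \ref{main}. Up to exchanging $u^{(1)}$ and $u^{(2)}$, the expression to be estimated is a sum over blocks of terms $K(u_1,u_2)$, with $u_k=P_{\lambda_k}u^{(k)}$ and with the symbol \eqref{block}. This expansion is legitimate because $u^{(k)}\in L^4_{t,\mathrm{loc}}L^4$. By \eqref{IF}, a family of terms contributes $O(1)$ to the norm of $\mathcal Y_T$ as soon as
\begin{equation}\label{goal}
\sum n_3\|K(u_1,u_2)\|_{N_\delta}\lesssim T^{-\delta-\theta}.
\end{equation}

In this section we treat the part $e^{it\Delta}P_\mu\phi$ of $u_2$ in the blocks of type LH, where $\phi=\phi^{(2)}$. Recall that $\|\phi^R\|_2\lesssim R^{-s}$, and include $P_\mu$ in the symbol. The geometric mean of (b) and (d) in Proposition \ref{tri}, with the weights $1-2s_0$ and $2s_0$, is at most $\lambda^{-\frac12-s_0}\mu^\sigma R^{s_0}$. Hence $e^{it\Delta}P_\mu\phi^R$ has strength
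$$
\ul\lambda^{\frac12+s_0}\lambda^{-\frac12-s_0}\mu^\sigma R^{s_0-s}\lesssim(\rho\,\ul\mu/R)^{\sigma/2}.
$$
If $T\ge2$, then by (e) it also has strength $\ul\lambda^{3/4}\jb{T\lambda^2}^{-1/6}R\le T^{-1/6}R$. Take the geometric mean with the weights $1-\sigma/4$ and $\sigma/4$, and sum over $R$. We find that $e^{it\Delta}P_\mu\phi$ has strength
$$
A=(\rho\,\ul\mu)^{\sigma/8}T^{-\sigma/24}.
$$
For $T=1$ this follows from the first bound alone.

By Lemma \ref{wt}(i) and $s_0\le\nu$, we have $n_1\|u_1\|_{X_\delta}\lesssim1$. Since $\delta\ll\sigma$, Lemma \ref{up} gives
$$
n_3\|K(u_1,e^{it\Delta}P_\mu\phi)\|_{N_\delta}\lesssim(\rho\,\ul\mu)^{\sigma/10}T^{-\sigma/30}.
$$
The sum over $\mu\le\lambda\sim\lambda_3$ satisfies \eqref{goal}.

We remove these terms. By Lemma \ref{wt}(i), in every block the two arguments are now of the form
\begin{equation}\label{inputs}
u_k=e^{it\Delta}\psi_k+w_k,\qquad n_k\|\jb x^\delta\psi_k\|_2\lesssim1,\qquad n_k\|w_k\|_{X_\delta}\lesssim T^{-\delta+\theta}.
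\end{equation}

\section{Estimates on the extreme blocks}\label{sext}

Let $m=\min(1,T\mu^2)$ for type LH, and $m=\min(1,T\mu)$ for type HH. For type LH one has $\ul\mu^{-\gamma}m^{1/4}\le T^{\gamma/2}$. By (b), (c) and \eqref{M}, any $u_i$ with $n_i\|u_i\|_X\lesssim1$ therefore has strength
\begin{equation}\label{base}
T^{\gamma/2}(\rho m)^{1/4}\quad\text{(LH)},\qquad\ul\mu^\gamma\rho^\sigma m^{1/2}\quad\text{(HH)}.
\end{equation}
Both numbers are at most $T^{\gamma/2}(\rho m)^\sigma$. Moreover $\ol\lambda+(T\mu)^{-1}\le2(\rho m)^{-1}$. Lemma \ref{up} and \eqref{inputs} give
$$
n_3\|K(u_1,u_2)\|_{N_\delta}\lesssim T^\delta(\rho m)^{\sigma/2}.
$$
The sum of $(\rho m)^{\sigma/4}$ over all blocks is $O(\log2T)$. This completes the proof of Proposition \ref{main} for $T=1$.

Call a block \emph{extreme} if $\rho m<T^{-\kappa}$, and \emph{central} otherwise. The extreme blocks contribute $O(T^{\delta-\sigma\kappa/4}\log2T)$. This satisfies \eqref{goal}, since $\sigma\kappa\gg\delta$.

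\section{Estimates on the central blocks}\label{scen}

Let $T\ge2$. There are $O(\log^2T)$ central blocks, and they satisfy
$$
T^{-\kappa}\le\lambda\le T^\kappa,\qquad T\mu\ge T^{-\kappa},\qquad\lambda_2\gtrsim T^{-2/3}.
$$
We write $A\lessapprox B$ for $A\lesssim T^{C\delta^{3/2}}B$, where $C$ is an absolute constant. For small $\delta$, such a loss and the number of blocks are both negligible compared with $T^{\theta/2}$. If $A\ge T^{-1}$ and $r\le\delta$, the conclusion of Lemma \ref{up} reads
\begin{equation}\label{up2}
n_3\|K(u_1,u_2)\|_{N_r}\lessapprox A\,n_j\|u_j\|_{X_r}.
\end{equation}

\subsection{The gain from one free wave}
We claim that if $u_i=e^{it\Delta}\psi$ and $n_i\|\jb x^\delta\psi\|_2\lesssim1$, then
\begin{equation}\label{gain}
n_3\|K(u_1,u_2)\|_{N_\delta}\lessapprox T^{-5\theta/2}\,n_j\|u_j\|_{X_\delta}.
\end{equation}
As $5\theta/2=\gamma/20$, it suffices to show that $u_i$ has strength $T^{-\gamma/20}$. For type HH with $\mu\le T^{-1/20}$, this is contained in \eqref{base}.

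In all other cases \eqref{M} gives $M\lesssim T^{1/40}\ul{\lambda_j}^{1/3}$. Split $\psi$ at $|x|=T^{1/20}$. By \eqref{base}, the outer part has strength $T^{\gamma/2-\delta/20}=T^{-\gamma/2}$. The inner part has $L^1$ norm $\lesssim T^{1/20}/n_i$. By Proposition \ref{tri}(e), it has strength
$$
M\,T^{1/20}\jb{T\lambda_j^2}^{-1/6}\lesssim T^{\frac1{40}+\frac1{20}-\frac16}.
$$
The claim follows.

\subsection{Control of the terms with a small factor}
By \eqref{inputs}, \eqref{base} and \eqref{up2},
$$
n_3\|K(w_1,w_2)\|_{N_\delta}\lessapprox T^{\gamma/2-2\delta+2\theta}.
$$
By \eqref{gain}, the terms with one free wave and one $w_k$ are $\lessapprox T^{-\delta-3\theta/2}$.

Now let $R=T^{1-2\kappa}$. We have $n_k\|\jb{x/T}^\delta\psi_k\|_{L^2(|x|>R)}\lesssim R^{-\delta}\lessapprox T^{-\delta}$. By \eqref{gain} again, the terms with two free waves, one of which has its profile in $|x|>R$, are $\lessapprox T^{-\delta-5\theta/2}$.

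All these terms satisfy \eqref{goal}.

\subsection{Control of the interaction of two localized waves}
It remains to consider $u_k=e^{it\Delta}\psi_k$, where $\psi_1,\psi_2$ satisfy \eqref{inputs} and are supported in $|x|\le R$. Here we use, as in \cite{GMS}, that the space and time resonant sets meet only at the origin. Let $\Theta$ be a smooth function supported in the unit disc and equal to $1$ near $0$. Write $K=K'+K''$, where $K''$ has the symbol $a\,\Theta(2^{10}(\xi_1-\xi_2)/\lambda)$. Both operators are admissible and satisfy \eqref{da}. Since $R\le T$, Lemma \ref{up} and \eqref{base} give
\begin{equation}\label{N1}
n_3\|K'\|_{N_1}+n_3\|K''\|_{N_1}\lesssim T^{2\kappa}.
\end{equation}
We shall combine this with $\|F\|_{N_\delta}\le\|F\|_{N_0}^{1-\delta}\|F\|_{N_1}^\delta$.

\subsubsection*{Away from space resonances}
For $K'$ we have $|\xi_1-\xi_2|\sim\lambda$. Integrate by parts once in \eqref{prof}, using \eqref{grad}. The derivative does not act on the cutoff in $\xi_1+\xi_2$. It costs $O(\lambda_2^{-1})$ on the rest of the symbol, and $O(R)$ on a profile. The result is a sum of admissible operators applied to free waves of the same size as before, multiplied by
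$$
\frac{R+\lambda_2^{-1}}{T\lambda}\lesssim T^{-\kappa}.
$$
By \eqref{base} and \eqref{up2}, $n_3\|K'\|_{N_0}\lessapprox T^{\gamma/2-\kappa}$. With \eqref{N1} we get $n_3\|K'\|_{N_\delta}\lesssim T^{-\kappa/2}$, which gives \eqref{goal}.

\subsubsection*{Near space resonances}
For $K''$ the three frequencies are comparable, $M\lesssim\ul\lambda$, and $|\Omega_\pm|\sim\lambda^2\ge T^{-2\kappa}$. We estimate the two parts of the norm of $\mathcal Y_T$ separately. Let $L=c\lambda^2$ with $c$ small. For $|\tau|\le L$, the integral of $\chi_T(t)e^{it(\Omega_\pm-\tau)}$ is $O(T^{-10})$. Therefore, if $\|u_3\|_X\le1$,
$$
n_3\|\II K''\|_2+n_3\Big|\iint K''\,\ol{u_3^{\le L}}\Big|\lesssim T^{-1}.
$$
By \eqref{transl} and Lemmas \ref{lin}(iii) and \ref{wt}(ii),
$$
n_3\Big|\iint K''\,\ol{u_3^{>L}}\Big|\lesssim M\lambda^{-1}T^{-\delta}\lesssim T^{-\delta}.
$$
H\"older's inequality in $\tau$, as in Lemma \ref{up}, gives $n_3\|K''\|_{N_0}\lessapprox T^{-\delta}$. Interpolating with \eqref{N1}, and using \eqref{IF} with $r=1$, we obtain
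$$
n_3\|K''\|_{N_\delta}\lessapprox T^{-\delta},\qquad n_3\|\jb x^\delta\II K''\|_2\lesssim T^{-1/2}.
$$
These terms thus contribute $\lessapprox T^{-\theta}$ to the norm of $\mathcal Y_T$. This proves Proposition \ref{main}, and with it Theorem \ref{th1}.

\section{Blow up: proof of Theorem \ref{th2}}\label{sblow}

We show that if all small data gave long-lived solutions, these would be holomorphic and hence obey a universal bound. That bound contradicts the amplification described in the introduction. Complex time was used for the quadratic heat equation by Masuda \cite{Masuda}, and one-sided spectra appear in \cite{Jaquette}. Section \ref{hol} is a variant of the proof of Hartogs' lemma.

Multiplying $u$ by a constant, we may assume that the symmetric symbol $q$ of $Q=Q_+$ equals $1$ for $|\zeta|\ge k_0$. We translate time so that the data are given at $t=0$. Let $\WA$ be the Wiener algebra, with the norm $\|f\|_\WA=\|\hat f\|_1\ge\|f\|_\infty$. The operator $Q$ is bounded on $\WA\times\WA$, and $e^{it\Delta}$ is a contraction of $\WA$ when $\Im t\le0$.

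\subsection{The data}
Fix $\psi$ with $\psi(0)=1$ and $0\le\hat\psi\in C_c^\infty(\{|\xi|<1,\ \xi^1>0\})$. For large $T$, set $\ell=\log T$, $\Gamma=\ell/T$, and
$$
V_*=i\Gamma\,\psi\Big(\frac{x^1}{\ell^2T},\frac{x^2}{\ell^2T^{1/2}}\Big),\qquad v_*=\frac1Te^{ik_0x^1}\psi\Big(\frac x{T^{1/2}}\Big).
$$
Then
$$
\|\omega V_*\|_2\lesssim\Gamma(\ell^4T^{3/2})^{1/2}(\ell^2T)^{1/4}\ell^{-4}=\ell^{-1/2},\qquad\|\omega v_*\|_2\lesssim T^{-3/8}.
$$
We consider the data $\beta U_{z,y}$, where
$$
U_{z,y}=(V_*+zv_*)(\cdot+y),\qquad\beta,z,y^1,y^2\in\mathbb C,\quad|\beta|\le2,\quad|z|,|y^1|,|y^2|\le1 .
$$
Their spectra lie in a fixed compact set. Complex translations, derivatives and $e^{-it_0\Delta}$ therefore act on them as convolutions with kernels bounded in the Schwartz class. For large $T$, all the profiles $\phi=e^{-it_0\Delta}\beta U_{z,y}$ thus satisfy the smallness condition of Theorem \ref{th2}.

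\emph{Assume, for a contradiction, that all the corresponding solutions exist on $[0,T+1]$.} By the Strichartz estimates for the differentiated equation, they are continuous with values in $H^2\subset\WA$. By the contraction principle in $\WA$, the data which have a solution in $C([0,T+1];\WA)$ form an open set, on which the solution map is holomorphic.

\subsection{Holomorphic extension}\label{hol}
The Taylor coefficients of the solution at $\beta=0$ are
$$
E_1=e^{it\Delta}U_{z,y},\qquad E_n=-i\sum_{k=1}^{n-1}\int_0^te^{i(t-t')\Delta}Q(E_k,E_{n-k})\,dt' .
$$
They have compact spectra, so they are entire functions of $(t,z,y)$ with values in $\WA$. They satisfy $\nabla_xE_n=\nabla_yE_n$. Integrating along segments, we get by induction
\begin{equation}\label{crude}
\|E_n(t)\|_\WA\le(C|t|)^{n-1}\|U_{z,y}\|_\WA^n\qquad(\Im t\le0).
\end{equation}

If $z=0$, the spectrum of $E_n$ lies in $|\xi|\le nT^{-1/2}$. By \eqref{symb}, the symbol in the formula for $E_n$ is then $O(nT^{-1/2})$. This gives $\|E_n\|_\WA\le c_n(C|t|T^{-1/2})^{n-1}\|U_{0,y}\|_\WA^n$, where $c_1=1$ and $c_n=\frac n{n-1}\sum_kc_kc_{n-k}$. Comparison with the Catalan numbers shows that $c_n\le8^{n-1}$. Hence $V=\sum_nE_n|_{z=0}$ converges for $|t|\le2T$, $\Im t\le0$, and
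\begin{equation}\label{V}
\|V\|_\WA\lesssim\Gamma,\qquad\|V-e^{it\Delta}U_{0,y}\|_\WA\lesssim\Gamma\ell T^{-1/2}.
\end{equation}

For general $z$, our assumption, compactness and Cauchy's inequality in $\beta$ give $\|E_n(t)\|_\WA\le C_*2^{-n}$ on $[0,T+1]$. We have no control on the finite constant $C_*\ge1$. The function $\log\|E_n(t)\|_\WA$ is subharmonic in the half disc $\{|t-T|<1,\ \Im t<0\}$. If $\varpi(t)$ is the harmonic measure of the half circle, \eqref{crude} yields
$$
\|E_n(t)\|_\WA\le(C_*2^{-n})^{1-\varpi(t)}(CT)^{n\varpi(t)} .
$$
For $|t-T|\le1/2$ we have $\varpi(t)\lesssim|\Im t|$. Let $r=c/\ell$, with $c$ small and independent of $C_*$ and $T$. Then
$$
\|E_n(t)\|_\WA\le C_*(3/4)^n\qquad\text{for }|t-T|\le3r,\ \Im t\le0 .
$$
So the solution $u=\sum_nE_n$ extends continuously to this set, and holomorphically in $(t,z,y)$ to the interior.

By induction, the spectrum of $V$ lies in $\{\xi^1\ge0\}$ and that of $Y=u-V$ lies in $\{\xi^1\ge k_0\}$. Thus $Q$ is the ordinary product whenever one of its arguments is $Y$, and
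\begin{equation}\label{Y}
Y^2=i\partial_tY+\Delta_yY-2VY .
\end{equation}

\subsection{A universal bound}
Fix $x$ and $z$, and let $t_1=T-2ir$. Regard $Y$ as a scalar function on the closed polydisc of radius $r$ centered at $(t,y)=(t_1,0)$. Let $d(p)$ be the distance from $p$ to the boundary in the maximum norm of $\mathbb C^3$, and let $S=\sup d^2|Y|<\infty$. On the polydisc of radius $d(p)/2$ around $p$, we have $|Y|\le4S/d(p)^2$. Cauchy's inequalities and \eqref{Y} give $|Y(p)|^2\lesssim S/d(p)^4$. Hence $S^2\lesssim S$, and
$$
|Y(t_1,0)|\lesssim r^{-2},
$$
with a constant independent of $C_*$, $T$, $x$ and $z$.

From now on $y=0$. Let $v=\partial_zu|_{z=0}$. Cauchy's inequality in $z$ gives
\begin{equation}\label{upper}
\|v(t_1)\|_\infty\lesssim\ell^2 .
\end{equation}

\subsection{Amplification}
Along the path $0\to T\to t_1$, the function $v$ solves
$$
i\partial_tv+\Delta v=2Vv,\qquad v(0)=v_* .
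$$
By uniqueness for this linear equation in $\WA$, it is also the $L^2$ solution. Let $v^0=e^{it\Delta}v_*$. For $0\le t\le T$ we have $\|x^1v^0\|_2\lesssim T\|v_*\|_2$ and $\|x^2v^0\|_2\lesssim T^{1/2}\|v_*\|_2$. The Fourier representation of $V_*$ gives
$$
|e^{it\Delta}V_*|\le\Gamma,\qquad|e^{it\Delta}V_*-i\Gamma|\lesssim\frac\Gamma{\ell^2}\Big(1+\frac{|x^1|}T+\frac{|x^2|}{T^{1/2}}\Big).
$$
With \eqref{V}, it follows that
$$
\Im V-\Gamma\le C\Gamma\ell^{-2},\qquad\|(V-i\Gamma)v^0\|_2\lesssim\Gamma\ell^{-2}\|v_*\|_2 .
$$
The difference $h=e^{-2\Gamma t}v-v^0$ vanishes at $t=0$ and solves $i\partial_th+\Delta h=2(V-i\Gamma)(h+v^0)$. The $L^2$ energy estimate gives $\frac d{dt}\|h\|_2\le C\Gamma\ell^{-2}(\|h\|_2+\|v_*\|_2)$. Since $\Gamma T=\ell$, we obtain
$$
\|T^{-2}v(T)-v^0(T)\|_2\lesssim\ell^{-1}\|v_*\|_2 .
$$

On the vertical segment, $v$ solves a heat equation with a bounded potential during the time $2r\lesssim\ell^{-1}$. As $v^0(T)$ has bounded spectrum, the last inequality also holds with $v(t_1)$ in place of $v(T)$. Take the scalar product with $v^0(T)$. Using $\|v_*\|_2^2\sim T^{-1}$ and $\|v^0(T)\|_1\sim1$, we find
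$$
\|v(t_1)\|_\infty\gtrsim T .
$$
For large $T$ this contradicts \eqref{upper}. One of the solutions therefore blows up no later than $T+1$, and Theorem \ref{th2} is proved.

\appendix
\section{Proof of Lemma \ref{LW}}

We use the nonlinear Loomis--Whitney inequality of \cite{BCW}, in the form of \cite[Corollary 1.4]{BB} with $d=3$. Reducing to it by localization and a linear change of variables is the approach of \cite{BHHT,BHT}.

\begin{thmLW}
Let $\Psi:\RR^2\times\RR^2\to\RR$ satisfy $\|\Psi\|_{C^2}\le C_0$ and $|\det(\nabla_X\Psi,\nabla_Y\Psi)|\ge c_0>0$ at the origin. There exist a neighborhood $\mathcal V$ of the origin and a constant $C$, depending only on $C_0$ and $c_0$, such that for $F,G,H\ge0$,
$$
\int_{\mathcal V}F(X)G(Y)H(X+Y)\,\delta_0(\Psi(X,Y))\,dX\,dY\le C\|F\|_2\|G\|_2\|H\|_2 .
$$
\end{thmLW}

By scaling we may take $\lambda=1$.

\medskip\noindent\underline{Step 1: localization.}
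Cut the support of $F$ into cells on which $|\xi|^2$ varies by $\mu^2$ and the argument of $\xi$ by $\mu$. If $\xi\cdot\eta=\tau$, then $|\xi+\eta|^2=|\xi|^2+2\tau+O(\mu^2)$, and the arguments of $\xi+\eta$ and $\xi$ differ by $O(\mu)$. So each cell for $F$ interacts only with a corresponding region for $H$, and these regions have bounded overlap. By Cauchy--Schwarz it suffices to treat one cell.

\medskip\noindent\underline{Step 2: rescaling.}
After a rotation, the points of the cell and the points $\eta$ with $\xi\cdot\eta=\tau$ can be written
$$
\xi=(p+\mu^2X^1,\mu X^2),\qquad\eta=(\tau/p+\mu^2Y^1,\mu Y^2),
$$
where $p\sim1$ is fixed and $|X|,|Y|\lesssim1$. Then $\xi+\eta$ is an affine function of $X+Y$, and
$$
\Psi=\frac{\xi\cdot\eta-\tau}{\mu^2}=(p+\mu^2X^1)Y^1+X^2Y^2+\frac\tau pX^1
$$
is a polynomial with bounded coefficients. At the points of the domain of integration where $\Psi=0$,
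$$
|\det(\nabla_X\Psi,\nabla_Y\Psi)|=\frac{|\det(\xi,\eta)|}\mu=\frac{(|\xi|^2|\eta|^2-\tau^2)^{1/2}}\mu\gtrsim1 .
$$
Cover this set by $O(1)$ translates of the neighborhood given by Theorem L-W, and apply the theorem on each. The change of variables contributes $\mu^6$, the Dirac mass $\mu^{-2}$, and the three $L^2$ norms $\mu^{-9/2}$. The total is $\mu^{-1/2}$, as claimed. \qed

\begin{thebibliography}{99}

\bibitem{Bej} Bejenaru, I., \emph{Quadratic nonlinear derivative Schr\"odinger equations, Part 2.} Trans. Amer. Math. Soc. {\bf 360} (2008), 5925--5957.

\bibitem{BDS} Bejenaru, I.; De Silva, D., \emph{Low regularity solutions for a 2D quadratic nonlinear Schr\"odinger equation.} Trans. Amer. Math. Soc. {\bf 360} (2008); arXiv:math/0609241.

\bibitem{BHHT} Bejenaru, I.; Herr, S.; Holmer, J.; Tataru, D., \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data.} Nonlinearity {\bf 22} (2009), 1063--1089.

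\bibitem{BHT} Bejenaru, I.; Herr, S.; Tataru, D., \emph{A convolution estimate for two-dimensional hypersurfaces.} Rev. Mat. Iberoam. {\bf 26} (2010); arXiv:0809.5091.

\bibitem{BB} Bennett, J.; Bez, N., \emph{Some nonlinear Brascamp--Lieb inequalities and applications to harmonic analysis.} J. Funct. Anal. {\bf 259} (2010); arXiv:0906.2064.

\bibitem{BCW} Bennett, J.; Carbery, A.; Wright, J., \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications.} Math. Res. Lett. {\bf 12} (2005), 443--457.

\bibitem{BHN} Bernal-V\'{\i}lchis, F.; Hayashi, N.; Naumkin, P., \emph{Quadratic derivative nonlinear Schr\"odinger equations in two space dimensions.} NoDEA {\bf 18} (2011).

\bibitem{Bourgain} Bourgain, J., \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity.} Internat. Math. Res. Notices (1998), 253--283.

\bibitem{Cohn} Cohn, S., \emph{Global existence for the nonresonant Schr\"odinger equation in two space dimensions.} Canad. Appl. Math. Quart. {\bf 2} (1994).

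\bibitem{CM} Coifman, R.; Meyer, Y., \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels.} Ast\'erisque {\bf 57} (1978).

\bibitem{Delort} Delort, J.-M., \emph{Global solutions for small nonlinear long range perturbations of two dimensional Schr\"odinger equations.} M\'em. Soc. Math. Fr. {\bf 91} (2002).

\bibitem{GMS} Germain, P.; Masmoudi, N.; Shatah, J., \emph{Global solutions for 2D quadratic Schr\"odinger equations.} J. Math. Pures Appl. {\bf 97} (2012); arXiv:1001.5158.

\bibitem{GTV} Ginibre, J.; Tsutsumi, Y.; Velo, G., \emph{On the Cauchy problem for the Zakharov system.} J. Funct. Anal. {\bf 151} (1997), 384--436.

\bibitem{HN} Hayashi, N.; Naumkin, P., \emph{Asymptotic expansion of small analytic solutions to the quadratic nonlinear Schr\"odinger equations in two-dimensional spaces.} Int. J. Math. Math. Sci. {\bf 29} (2002), 501--516.

\bibitem{Hirayama} Hirayama, H., \emph{Well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity initial data.} arXiv:1309.4336.

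\bibitem{IW} Ikeda, M.; Wakasugi, Y., \emph{Small data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance.} arXiv:1111.0178.

\bibitem{Jaquette} Jaquette, J., \emph{Quasiperiodicity and blowup in integrable subsystems of nonconservative nonlinear Schr\"odinger equations.} J. Dynam. Differential Equations {\bf 36} (2024).

\bibitem{Liu} Liu, X., \emph{Almost global existence for quadratic Schr\"odinger equations in two dimensions.} arXiv:2610.34237.

\bibitem{Masuda} Masuda, K., \emph{Analytic solutions of some nonlinear diffusion equations.} Math. Z. {\bf 187} (1984), 61--73.

\bibitem{Mizohata} Mizohata, S., \emph{On the Cauchy problem.} Academic Press, 1985.

\bibitem{OS} Ozawa, T.; Sunagawa, H., \emph{Small data blow-up for a system of nonlinear Schr\"odinger equations.} arXiv:1210.0606.

\end{thebibliography}

\end{document}
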